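\documentclass[reqno,11pt]{article}
\usepackage{amssymb,amsthm,amsmath,amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\cH{{\mathcal H}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cK{{\mathcal K}}
\def\Hp{H_{\rm pol}}
\def\db{\bar\partial}
\def\ol{\overline}

\begin{document}

\title{Ellipses, algebraic curves and recurrences for the exponential orthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gustafsson and Putinar proved that a complete system of exponential orthogonal polynomials with a three term relation comes from an ellipse. We remove the completeness assumption. If the system of an arbitrary shade function $g$ is infinite and satisfies a three term relation, then either $g$ is the characteristic function of an ellipse, or the supports of $g$ and $1-g$ have an entire elliptic curve in common. In particular the ellipse is the only black and white shape with connected complement carrying such a relation, with no regularity assumed. For complete systems we go from three terms to any number: a shortest relation has $d+2$ terms exactly when $1+g$ counts the values taken, on one half of a Schottky double, by a meromorphic function with just two poles, symmetrically placed and of orders $1$ and $d$. These shapes are given by one explicit polynomial inequality, and they approximate every shade function.
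\end{abstract}

\noindent {\it Keywords: Exponential transform, three term relation, Hessenberg matrix, hyponormal operator, Schottky double}

\noindent {\it MSC Classification: 33C47, 47B20, 30F50, 30D35}

\section{Introduction}

A recurrence of fixed length is automatic for orthogonal polynomials on the line and exceptional in the plane. The results of Duren \cite{D} for curves, and of Putinar, Khavinson and Stylianopoulos \cite{PS,KS} for sufficiently regular domains, single out the ellipse. See \cite{SZ} for recent work on the related conjecture of Khavinson and Shapiro.

A different system of orthogonal polynomials is attached to a shade function $g:\C\to[0,1]$ through its exponential transform, or equivalently through an operator with rank-one self-commutator \cite{GP}. The system is finite for quadrature domains and infinite otherwise. Gustafsson and Putinar \cite{GP-finite}, building on Theorem 5.2 of \cite{GP}, studied its recurrences under the assumption that it is complete in the Hilbert space of the operator. They showed that a finite term relation is then detected by the first row of the Hessenberg matrix, and that three terms force $g$ to be the characteristic function of an ellipse. They also found non-elliptic examples with four terms. Completeness is a serious restriction. Their geometric criteria for it require a black and white shape with connected complement and with either analytic boundary or no interior, and it fails for every rotationally invariant $g$.

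Our first aim is to dispense with this assumption. Theorem \ref{main} shows that the coefficients of any infinite three term relation converge, and that their limits describe a non-degenerate ellipse. Either $g$ is the characteristic function of that ellipse, or the elliptic curve lies in the supports of both $g$ and $1-g$, and $g$ is black and white outside it. Both cases occur. The second is impossible for a compact set with connected complement, so that we obtain a characterization of ellipses with no hypothesis on the boundary or on the number of components. The main difficulty is to exclude quadrature domains of infinite order, and this is done by means of value distribution.

Our second aim is to identify the complete systems with a relation of any given length. Theorem \ref{finite} describes them by real algebraic curves and gives the shape explicitly. Unlike in the Bergman case, such shapes turn out to be dense. The closest earlier work here is that of Gustafsson and Tkachev \cite{GT}, who computed the exponential transform of a multi-sheeted algebraic domain. One implication of Theorem \ref{finite} adapts their computation, while the other constructs the surface from the recurrence. Separated real curves appear in a related operator setting in the work of Yakubovich \cite{Y}.

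\tableofcontents

\section{Preliminaries}\label{sec:prel}

A shade function is a measurable $g:\C\to[0,1]$ whose essential support $\sigma$ is compact and non-empty. Its exponential transform is
$$
E(z,\omega)=\exp\Big[-\frac1\pi\int\frac{g(\zeta)\,dA(\zeta)}{(z-\zeta)(\omega-\ol\zeta)}\Big],
$$
with the value $0$ if $\omega=\ol z$ and the integral diverges. We write $f^\sharp(\omega)=\ol{f(\ol\omega)}$.

We use the following facts from \cite{C,MP,GP}. There is an irreducible bounded operator $X$ on an infinite dimensional Hilbert space $H$, with spectrum $\sigma$, such that
\begin{equation}\label{comm}
XX^*-X^*X=\xi\otimes\xi,\qquad m:=\|\xi\|^2=\frac1\pi\int g\,dA .
\end{equation}
For every $z\in\C$ the equation $(z-X)x=\xi$ is solvable. Its solution $r(z)$ of least norm satisfies $\|r(z)\|\le1$ and is weakly continuous in $z$. The vectors $r(z)$ span a dense subspace of $H$, and
\begin{equation}\label{clancey}
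E(z,\ol w)=1-\langle r(z),r(w)\rangle,\qquad z,w\in\C .
\end{equation}
Up to a reflection of the plane, $X$ is the operator $T^*$ of \cite{GP-finite}. By (\ref{comm}), an eigenvector of $X$ orthogonal to $\xi$ would span a reducing subspace. Hence there is none, and $\dim\ker(z-X)\le 1$.

Put
$$
F_k(z)=\frac1\pi\int\frac{g(\zeta)\ol\zeta^k}{z-\zeta}\,dA(\zeta),\quad F=F_0,\quad
G_k(z)=\langle r(z),X^k\xi\rangle,\quad \Gamma=\frac{E}{\omega-\ol z}.
$$
For large $\omega$,
$$
E=\exp\Big[-\sum_{k\ge0}\frac{F_k}{\omega^{k+1}}\Big]=1-\sum_{k\ge0}\frac{G_k}{\omega^{k+1}},
\qquad \Gamma=\sum_{k\ge0}\frac{\Gamma_k}{\omega^{k+1}},
$$
with $G_0=F$ and $\Gamma_0=1$. All these coefficients are continuous on $\C$ and belong to $W^{1,p}_{\rm loc}$ for every $p<\infty$. With $\db=\partial/\partial\ol z$ we have
\begin{equation}\label{dbar}
\db E=-g\Gamma,\qquad \db\Gamma=\frac{(1-g)\Gamma}{\omega-\ol z},
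\end{equation}
both coefficientwise and, for fixed $\omega$, on $\C\setminus\{\ol\omega\}$.

Let $\Hp$ be the closed span of the vectors $X^k\xi$. It is finite dimensional exactly when $g$ is the characteristic function of a (possibly disconnected) quadrature domain \cite{GP}. Orthonormalization gives the exponential orthogonal polynomials $P_k$ and the basis $e_k=P_k(X)\xi$ of $\Hp$. The system is {\it complete} if $\Hp=H$. On $\Hp\oplus\Hp^\perp$ we have
\begin{equation}\label{block}
X=\begin{pmatrix}\cH&B\\0&X_1\end{pmatrix},\qquad
[\cH,\cH^*]=\xi\otimes\xi-BB^*,\qquad [X_1,X_1^*]=B^*B .
\end{equation}
The Hessenberg matrix has entries $h_{jk}=\langle\cH e_k,e_j\rangle$. A {\it $(d+2)$-term relation} means that $h_{jk}=0$ for $k>j+d$, and the least such $d$ will be called the {\it bandwidth}.

As observed in \cite{GP-finite}, the system is complete and of bandwidth $d$ if and only if
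\begin{equation}\label{Q}
X^*\xi=Q(X)\xi\quad\text{for a polynomial $Q$ of degree $d$.}
\end{equation}
Necessity is clear. Conversely, (\ref{comm}) gives $X^*X^k\xi-X^kX^*\xi\in{\rm span}\{X^j\xi:j<k\}$. So under (\ref{Q}) the space $\Hp$ reduces $X$, and $X^*$ raises degrees by $d$. Here $d\ge1$, since $\|(X^*-q)\xi\|\ge m$ for every constant $q$.

Finally we need the trace formula of Helton--Howe and Carey--Pincus \cite{HH,CP}. If $[Y,Y^*]$ is of trace class, there is a unique real, compactly supported $g_Y\in L^1$ such that
\begin{equation}\label{trace}
\tr[p(Y,Y^*),q(Y,Y^*)]=\frac1\pi\int(\partial p\,\db q-\db p\,\partial q)\,g_Y\,dA
\end{equation}
for all polynomials $p,q$ in $z,\ol z$, with any ordering of the operator factors. One has $g_X=g$. The next lower bound is of a kind familiar in the theory of the principal function. We include a proof.

\begin{lemma}\label{eigen}
Let $D=[Y,Y^*]$ be non-negative and of trace class, and let $z$ be a Lebesgue point of $g_Y$. If $Yv=zv$ and $Dv\neq0$, then $g_Y(z)\ge1$.
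\end{lemma}

\begin{proof}
Take $z=0$ and $\|v\|=1$. By (\ref{trace}),
$$
\tr\big((YY^*)^k-(Y^*Y)^k\big)=\tr[Y,Y^*(YY^*)^{k-1}]=\frac k\pi\int|\zeta|^{2k-2}g_Y\,dA .
$$
Summing the logarithmic series for large $\epsilon$, and continuing analytically to all $\epsilon>0$, we find
$$
\frac1\pi\int\frac{g_Y\,dA}{\epsilon+|\zeta|^2}
=\log\det\big(I+D^{1/2}(Y^*Y+\epsilon)^{-1}D^{1/2}\big)
\ge\log\Big(1+\frac{\langle Dv,v\rangle}\epsilon\Big).
$$
The inequality holds because $(Y^*Y+\epsilon)^{-1}\ge\epsilon^{-1}v\otimes v$. As $\epsilon\to0$ the left side is $(g_Y(0)+o(1))\log(1/\epsilon)$.
\end{proof}

\section{Finite term relations and algebraic curves}

Let $J$ be an anticonformal involution of a compact connected Riemann surface $M$, with fixed set $M_0$. Recall that if $M\setminus M_0$ is disconnected, then it has two components $M_\pm$, which are interchanged by $J$ and both have boundary $M_0$. In that case $M$ is the Schottky double of $M_+$. These surfaces account for all solutions of (\ref{Q}).

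\begin{theorem}\label{finite}
For a shade function $g$ and an integer $d\ge1$ the following are equivalent.
\begin{enumerate}
\item[\rm(i)] The exponential orthogonal polynomials are complete and have bandwidth $d$.
\item[\rm(ii)] There are a Schottky double $M$, a point $p\in M_+$, and a meromorphic function $\varphi$ on $M$ with polar divisor $p+d\cdot Jp$, such that
$$
1+g(z)=\#\{x\in M_+:\varphi(x)=z\}\quad\text{for almost every }z .
$$
\end{enumerate}
In this case, with $Q$ as in {\rm(\ref{Q})} and $v(z)=\frac{Q(z)-Q(X)}{z-X}\xi$, the function $g$ is the characteristic function of
\begin{equation}\label{shape}
\big\{z:\ |Q(z)-\ol z|^2+m<\|v(z)\|^2\big\}.
\end{equation}
\end{theorem}

\begin{proof}
Assume (i) and put $s=Q-F$. For $w\notin\sigma$, (\ref{comm}) and (\ref{Q}) give $(w-X)X^*r(w)=Q(X)\xi-F(w)\xi$, that is
\begin{equation}\label{Xr}
X^*r(w)=s(w)r(w)-v(w).
\end{equation}
Pairing with $r(z)$, and using (\ref{clancey}) and $Xr(z)=zr(z)-\xi$, we get for all $z$ and for $\omega=\ol w$
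\begin{equation}\label{Pi}
(s^\sharp(\omega)-z)E(z,\omega)=\Pi(z,\omega):=Q^\sharp(\omega)-z-\langle r(z),v(\ol\omega)\rangle .
\end{equation}
In the variable $\omega$, $\Pi$ is a polynomial of degree $d$ with constant leading coefficient. Now let $z\notin\sigma$. From (\ref{Xr}) at $z$ and $(X-w)v(w)=X^*\xi-Q(w)\xi$ we obtain
$$
(s(z)-\ol w)\langle r(z),v(w)\rangle=(z-\ol{Q(w)})F(z)-m+\langle v(z),v(w)\rangle .
$$
Consequently
\begin{equation}\label{factor}
(s(z)-\omega)\Pi(z,\omega)=\Delta(z,\omega),\qquad z\notin{\rm int}\,\sigma,
\end{equation}
where the boundary points are included by continuity and
$$
\Delta(z,\omega)=(Q(z)-\omega)(Q^\sharp(\omega)-z)+m-\langle v(z),v(\ol\omega)\rangle .
$$
This polynomial satisfies $\Delta(z,\omega)=\ol{\Delta(\ol\omega,\ol z)}$. It has degree $d+1$ in $\omega$, with constant leading coefficient.

We show first that $g=\chi_\sigma$. By (\ref{dbar}) and (\ref{Pi}), $(\omega-\ol z)\db\Pi=-g\Pi$. For the expansion $\Pi=\sum_{j=0}^d\pi_j(z)(\omega-\ol z)^j$ this reads
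$$
g\pi_0=0,\qquad \db\pi_{j-1}=(j-g)\pi_j,\quad 1\le j\le d .
$$
So $\pi_0=0$ on $\sigma$. The derivatives of a Sobolev function vanish almost everywhere on its zero set. By induction, all $\pi_j$ vanish almost everywhere on $\sigma\cap\{g<1\}$. Since $\pi_d$ is a non-zero constant, this set is null.

Define $\Pi_1=\Pi/(\omega-\ol z)$ for $z\in\sigma$ and $\Pi_1=\Pi$ otherwise. The coefficients of $\Pi_1$ are continuous on $\sigma$ and, by (\ref{dbar}), holomorphic in its interior. The same holds for the remainder of $\Delta$ on division by $\Pi_1$, and this remainder vanishes on $\partial\sigma$ by (\ref{factor}). Thus $\Pi_1(z,\cdot)$ divides $\Delta(z,\cdot)$ for every $z$.

For large $z$ the roots of $\Delta(z,\cdot)$ are $s(z)$ and the $d$ large solutions of $s^\sharp(\omega)=z$. The latter are permuted cyclically around infinity. If $\Delta$ were reducible, $\omega-s(z)$ would therefore be a factor. But $s$ is not a polynomial, as $F(z)\sim m/z$. Hence $\Delta$ is irreducible. Let $M$ be its Riemann surface, $\varphi$ the function $z$ on $M$, and $J$ the involution induced by $(z,\omega)\mapsto(\ol\omega,\ol z)$. The polar divisor of $\varphi$ is $p+d\cdot Jp$, where $p$ is the branch $\omega=s(z)$ at infinity.

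Let $\Sigma$ be the finite zero set of the discriminant of $\Delta$. Up to finitely many points, $M\setminus M_0$ is
$$
M'=\{(z,\omega):\ \Delta(z,\omega)=0,\ z\notin\Sigma,\ \omega\ne\ol z\}.
$$
The subset $\{\Pi=0\}$ is closed in $M'$. It is also open, because the roots of $\Pi(z,\cdot)$ vary continuously and those different from $\ol z$ are roots of $\Delta(z,\cdot)$. It contains the points near $Jp$ and omits those near $p$. So $M$ is a Schottky double, and this subset is $M_-\cap M'$, where $p\in M_+$. Over almost every $z$ there are $\deg\Pi_1=d-g(z)$ points of $M_-$, and therefore $1+g(z)$ points of $M_+$. This proves (ii).

Off $\Sigma$, the set $\{\Delta(z,\ol z)=0\}$ consists of smooth arcs across which $\Delta(z,\ol z)$ changes sign. When $z$ crosses such an arc, exactly one of its preimages crosses $M_0$, so that $g$ changes its value. For large $z$ we have $g=0$ and $\Delta(z,\ol z)=|s(z)-\ol z|^2E(z,\ol z)\ge0$. Hence $g$ is the characteristic function of $\{\Delta(z,\ol z)<0\}$, which is (\ref{shape}).

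Conversely, assume (ii). We use the continuity argument of \cite{GT}. Put $\varphi^*=\ol{\varphi\circ J}$ and, for $z\notin\varphi(M_0)$,
$$
\Pi_0(z,\omega)=(\omega-\ol z)^{g(z)}\prod_{x\in M_-,\ \varphi(x)=z}(\omega-\varphi^*(x)).
$$
This is a monic polynomial of degree $d$ in $\omega$. Let $\psi$ be $\varphi^*$ on $M_-$ and $\ol\varphi$ on $M_+\cup M_0$. It is locally Lipschitz off $\{p,Jp\}$. The sum of the $k$-th powers of the roots of $\Pi_0$ is
$$
\nu_k(z)=\sum_{\varphi(x)=z}\psi(x)^k-\ol z^k .
$$
So $\nu_k$ is continuous on $\C$ and locally Lipschitz off the critical values of $\varphi$, with $\db\nu_k=k\ol z^{k-1}g$. Thus $\nu_k-kF_{k-1}$ is entire.

Near $Jp$ we can write $\varphi=s^\sharp(\varphi^*)$, where $s(z)=Q(z)+O(1/z)$ for a polynomial $Q(z)=qz^d+\cdots$ with $q\ne0$. Define polynomials $\ell_k$ by
$$
\log\frac{s^\sharp(\omega)-z}{\ol q\,\omega^d}=-\sum_{k\ge1}\frac{\ell_k(z)}{k\,\omega^k}.
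$$
For large $z$ the roots of $\Pi_0$ are the large solutions of $s^\sharp(\omega)=z$. The residue theorem for $\omega^k\,ds^\sharp/(s^\sharp-z)$ outside a fixed large circle gives $\nu_k=\ell_k+O(1/z)$. By Liouville's theorem $\nu_k=\ell_k+kF_{k-1}$ everywhere, which means that $\ol q\,\Pi_0=(s^\sharp(\omega)-z)E$. The coefficient of $1/\omega$ on the right must then vanish. Up to an additive constant it is $\langle r(z),X^*\xi-Q(X)\xi\rangle$. The latter function is therefore constant, and it tends to zero at infinity. Since the $r(z)$ span $H$, (\ref{Q}) follows.
\end{proof}

For $d=1$ the norm $\|v(z)\|$ is constant and the bounded set (\ref{shape}) is an ellipse, which recovers the theorem of \cite{GP-finite}. In general the shape is determined by $Q$ and the Gram matrix of $\xi,\dots,X^{d-1}\xi$. When $d$ is left free, no geometric restriction remains.

\begin{corollary}\label{dense}
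Every bandwidth $d\ge1$ is realized by the complete system of a strictly convex domain with analytic boundary. Every bounded open set $U$ with smooth real analytic boundary is a $C^\infty$ limit of shapes with a complete system and a finite term relation. In particular these shapes are weak-star dense among all shade functions.
\end{corollary}

\begin{proof}
Suppose that $\varphi$ has polar divisor $p+d\cdot Jp$ and maps $\partial M_+$ bijectively onto the positively oriented boundary of a bounded open set $U'$. By the argument principle, (ii) holds with $g=\chi_{U'}$. For the first assertion take $M_+=\{1<|u|\le\infty\}$ and $\varphi(u)=u+2/u+\epsilon/u^d$, with $\epsilon>0$ small.

For the second, attach a copy of each component of $U$ to the Riemann sphere, crosswise along a slit inside that component. We obtain a connected bordered surface $M_+$. Its projection $\varphi_0$ has one simple pole $p$, and it continues analytically across the border into the double $M$. By the Riemann--Roch theorem there is a meromorphic $\varphi_1$ on $M$ with the same principal part at $p$ and no other pole except $Jp$.

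Runge's theorem on $M$ \cite{R} says that a function holomorphic near a compact set with connected complement is a uniform limit there of meromorphic functions whose only pole is a prescribed point of the complement. Apply it to $\varphi_0-\varphi_1$, on $\ol{M_+}$ enlarged by a collar, with the pole at $Jp$. Adding back $\varphi_1$ gives functions $\varphi$ which tend to $\varphi_0$ with all derivatives on $\partial M_+$. They do have a pole at $Jp$, since they take some values twice. The last assertion follows because characteristic functions of finite unions of disjoint closed disks are weak-star dense.
\end{proof}

\section{Completeness from a three term relation}

From now on the system is infinite, not necessarily complete, and satisfies
\begin{equation}\label{three}
zP_n=a_{n+1}P_{n+1}+b_nP_n+c_nP_{n-1},\qquad n\ge0,
\end{equation}
with $a_{n+1}>0$ and $P_{-1}=0$. The failure of completeness is located on the bounded open set
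$$
\Omega=\{z\in\C:\ r(z)\notin\Hp\}.
$$
We show that this set, if non-empty, cannot be entirely black. The proof starts, like the completeness criterion in \cite[Section 3]{GP-finite}, from bianalytic functions vanishing on a boundary. Since nothing is known about $\partial\Omega$, they lead only to a Schwarz function with a possible essential singularity. Steps 3 to 5 exclude that singularity.

\begin{theorem}\label{complete}
Assume {\rm(\ref{three})} with $c_n\ne0$ for all $n\ge1$, and assume that $g=1$ almost everywhere on $\Omega$. Then the exponential orthogonal polynomials are complete.
\end{theorem}

\begin{proof}
Suppose that they are not.

\medskip\noindent{\it Step 1. An identity of formal series.}
Since $\cH^*$ raises degrees by exactly one, there are polynomials $R_k$ of degree $k$, with $R_0=1$, such that $X^k\xi=R_k(\cH)^*\xi$. Then $X^k\xi-R_k(X)^*\xi\perp\Hp$, so the continuous functions
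\begin{equation}\label{alpha}
\alpha_k(z)=\langle r(z),X^k\xi-R_k(X)^*\xi\rangle=G_k(z)-R_k(z)F(z)+\tilde R_k(z)
\end{equation}
vanish off $\Omega$. Here $\tilde R_k(z)=\langle\frac{R_k(z)-R_k(X)}{z-X}\xi,\xi\rangle$ is a polynomial of degree less than $k$. Put $\beta_k=\Gamma_k-R_k$, and consider the formal series
$$
R=\sum_{k\ge0}\frac{R_k}{\omega^{k+1}},\qquad
\Theta=\frac1R\Big(1+\sum_{k\ge0}\frac{\tilde R_k}{\omega^{k+1}}\Big)=\omega+\sum_{k\ge0}\frac{\Theta_k(z)}{\omega^k}.
$$
Each $\Theta_k$ is a polynomial of degree at most $k+1$. From (\ref{alpha}) and (\ref{dbar}),
\begin{equation}\label{formal}
E=R\,(\Theta-F)-\sum_{k\ge0}\frac{\alpha_k}{\omega^{k+1}},\qquad \db\alpha_k=g\beta_k .
\end{equation}

We claim that $\Theta_1\not\equiv0$. If $\rho$ is the leading coefficient of $R_1$, then $\Theta_1=R_1^2-R_2+\rho m$. By (\ref{block}),
$$
R_2(\cH)^*\xi=\cH R_1(\cH)^*\xi=R_1^2(\cH)^*\xi+\ol\rho\,(m\xi-BB^*\xi),
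$$
so that $\Theta_1(\cH)^*\xi=\ol\rho\,BB^*\xi$. If $\Theta_1\equiv0$, then $B^*\xi=0$ and $X^*\xi=\cH^*\xi$. This is (\ref{Q}), which implies completeness.

\medskip\noindent{\it Step 2. Continuation of the Cauchy transform.}
On $\Omega$ the functions $\beta_k$, $\alpha_k-\ol z\beta_k$ and $F-\ol z$ are holomorphic. Hence so is $\alpha_j\beta_k-\alpha_k\beta_j$. This function is continuous on $\C$ and zero off $\Omega$, so it vanishes identically. Let $N$ be the set of common zeros of all the $\beta_k$. On $\C\setminus N$ there is thus a continuous function $\lambda$, zero off $\Omega$, with $\alpha_k=\lambda\beta_k$ for all $k$. Since $\alpha_k\db\beta_k=0$ almost everywhere, $\db\lambda=g$. Define
$$
S=\ol z-\lambda,\qquad f=F-\lambda .
$$
Then $f$ is holomorphic on $\C\setminus N$, and there (\ref{formal}) becomes
\begin{equation}\label{SR}
(\omega-S)\Gamma=R\,(\Theta-f).
\end{equation}

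At a point of $N\setminus\Omega$, (\ref{formal}) gives $\omega-\ol z=\Theta-F$, and so $\Theta_1(z)=0$. Thus $N\setminus\Omega$ is finite. It follows that $N$ contains no component of $\Omega$, since it would contain its infinite boundary too. So $N\cap\Omega$ is discrete in $\Omega$, the function $S$ is meromorphic in $\Omega$, and $f$ is meromorphic on the sphere outside the finite set $N\setminus\Omega$. Near infinity $f=F$.

The function $f$ is not rational. Otherwise the germs $G_k=R_kf-\tilde R_k$ at infinity, which vanish there, would span a finite dimensional space, and the vectors $X^k\xi$ would be linearly dependent. So $f$ fails to be meromorphic at some point of $N\setminus\Omega$. Our hypotheses are translation invariant, and we take this point to be $0$. It is not isolated in $\C\setminus\Omega$. Indeed, if $g=1$ almost everywhere near $0$, then $f=F-\ol z-(\alpha_k-\ol z\beta_k)/\beta_k$ is meromorphic at $0$.

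\medskip\noindent{\it Step 3. Separation of variables.}
Choose $z_n\to0$ outside $N$ with $|f(z_n)|\ge|z_n|^{-n}$. Each $\beta_k(z_n)=\alpha_k(z_n)/\lambda(z_n)$ tends to zero faster than any power of $|z_n|$. The same is then true of the coefficients $\eta_k$ of $\log(\Gamma/R)=\sum_{k\ge1}\eta_k\omega^{-k}$. For $k\ge1$ set
$$
I_k(z)=\frac1\pi\int\frac{g(\zeta)\,\ol\zeta^{k-1}}{\zeta^k(z-\zeta)}\,dA(\zeta).
$$
Then $F_{k-1}-z^kI_k$ is a polynomial of degree less than $k$, and $F=F(0)+zI_1$. Also
\begin{equation}\label{logbound}
|I_k(z)|\le\frac1\pi\int\frac{g(\zeta)\,dA(\zeta)}{|\zeta||z-\zeta|},
\end{equation}
where the right side is $O(\log(1/|z|))$ at $0$ and tends to zero at infinity. The coefficient of $\omega^{-k}$ in $\log(\omega R)$ is a polynomial of degree at most $k$. Hence so is $\eta_k-\ol z^k/k+z^kI_k$. Along $(z_n)$ this polynomial is $O(|z_n|^k\log(1/|z_n|))$, so it equals $\mu_kz^k$ for a constant $\mu_k$. Substituting $\omega=tz$, we obtain for all $z\ne0$
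\begin{equation}\label{ER}
E/R=z\,\theta(t)\,\cK(z,t),
\end{equation}
where
$$
\theta(t)=t\exp\sum_{k\ge1}\frac{\mu_k}{t^k}=t+\sum_{k\ge0}\frac{\theta_k}{t^k},\qquad
\cK(z,t)=\exp\Big[-\sum_{k\ge1}\frac{I_k(z)}{t^k}\Big].
$$

Off $\Omega$ we also have $E/R=\Theta-F$. Compare the coefficients of $t^{-k}$. For $k=0$ we get $\Theta_0=F(0)+\theta_0z$. For $k\ge1$ we find that $\Theta_k(z)/z^{k+1}$, a polynomial in $1/z$, grows at most like a power of $\log(1/|z|)$ as $z\to0$ outside $\Omega$. So it is constant, and letting $z\to\infty$ shows that the constant is $\theta_k$. Thus
$$
\Theta=F(0)+z\theta(t).
$$
In particular $\theta_1\ne0$ and $N\setminus\Omega=\{0\}$.

Put $\Phi=(f-F(0))/z$ and $\tau=S/z$. The function $\Phi(1/u)$ is meromorphic and transcendental in the $u$-plane, and $|\tau|=1$ off $\Omega$. By (\ref{SR}) and (\ref{ER}),
$$
\frac{t-\tau(z)}{t-\ol z/z}\,\cK(z,t)=1-\frac{\Phi(z)}{\theta(t)} .
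$$
By continuity this holds at every $z\ne0$ which is not a pole of $f$. According to (\ref{logbound}), $\cK(z,\cdot)$ is holomorphic and zero free for $|t|>1$. So the formal series $1/\theta$ converges there, and for such $z$ and $1<|t|<\infty$,
\begin{equation}\label{fiber}
\tau(z)=t\quad\Longleftrightarrow\quad\Phi(z)=\theta(t).
\end{equation}
As $\theta$ is univalent near infinity, there is $C_0$ such that $|\Phi(z)|>C_0$ implies $\tau(z)=\theta^{-1}(\Phi(z))$ and $|\tau(z)|>1$.

We record one more consequence of (\ref{dbar}). For fixed $\omega$ and for $z\notin N\cup\{\ol\omega\}$,
\begin{equation}\label{holo}
\db\big[(\omega-S)\Gamma\big]=\frac{(1-g)\lambda\,\Gamma}{\omega-\ol z}=0 .
\end{equation}

\medskip\noindent{\it Step 4. The function $S$ has a zero in $\Omega$.}
In this step $\C^*=\C\setminus\{0\}$ carries the metric $|dz|/|z|$. The difference $\tau-\Phi=\ol z/z-I_1$ is uniformly continuous, because
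$$
|I_1(z)-I_1(\nu z)|\le\frac{|1-\nu|}\pi\int_\C\frac{dA(\zeta)}{|\zeta||1-\zeta||\nu-\zeta|}\longrightarrow0
\quad\text{as }\nu\to1 .
$$
We deduce that $\Phi$ is Lipschitz from $\C^*$ to the Riemann sphere. If its spherical derivative were unbounded, Zalcman's lemma \cite{Z} would give $w_n\in\C^*$ and $\delta_n\to0$ such that $\Phi(w_ne^{\delta_nu})$ converges locally uniformly to a non-constant meromorphic function $\Psi(u)$ on $\C$. Take a disk on which $C_0<|\Psi|<\infty$. By the uniform continuity just shown, $\theta^{-1}(\Psi)-\Psi$ is constant there. Then $\theta(t)-t$ is constant, contrary to $\theta_1\ne0$.

Where $|\tau|\le1/2$ we have $|\Phi|\le C_0$. So there is $\delta>0$ such that $|\tau|<1$ on the disk of radius $\delta$ about any such point. These disks lie in $\Omega$.

Suppose now that $S$ has no zero in $\Omega$. Then $-\log|\tau|$ is positive and harmonic in each of these disks. Consider a circle $|z|=\epsilon$ which meets $\C\setminus\Omega$. By Step 2 there are arbitrarily small ones. Any point of the circle with $|\tau|<1/2$ is joined to a point with $|\tau|=1/2$ by an arc of length at most $2\pi$ on which $|\tau|\le1/2$. Harnack's inequality gives $|\tau|\ge\delta'>0$ on the circle, with $\delta'$ independent of $\epsilon$.

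By (\ref{holo}) with $\omega=0$, the function
$$
h(z)=\frac{\ol z}{S(z)E(z,0)}
$$
is holomorphic on $\C^*$, and $h(\infty)=1$. Moreover $|\log E(z,0)|$ is bounded by the right side of (\ref{logbound}). So $|h|\le\epsilon^{-C}$ on our small circles, for a fixed $C$, and by Cauchy's estimates $h$ is a polynomial in $1/z$. But then $S$ and $f$ grow at most like a power of $1/|z|$ at $0$. This makes $f$ meromorphic at $0$, a contradiction.

\medskip\noindent{\it Step 5. Continuation along the complexified boundary.}
Let $W$ be an entire function of $1/z$, with $W(\infty)=1$, whose zeros are the poles of $S$, counted with multiplicity. For $(z,\omega)\in(\C^*)^2$ with $\omega\ne\ol z$ define
$$
\cF(z,\omega)=W(z)W^\sharp(\omega)\,E(z,\omega)\,
\frac{\omega-S(z)}{\omega-\ol z}\cdot\frac{z-S^\sharp(\omega)}{z-\ol\omega}.
$$
It is holomorphic in $z$ by (\ref{holo}), and in $\omega$ by the symmetry $\cF(z,\omega)=\ol{\cF(\ol\omega,\ol z)}$. By Hartogs' theorem it is jointly holomorphic. A totally real plane is removable for holomorphic functions of two variables, so $\cF$ extends to $(\C^*)^2$. For some $L$ it is also holomorphic and zero free on $\{L<|z|,|\omega|\le\infty\}$.

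Let $U$ be a component of $\Omega$ containing a zero $\zeta_0$ of $S$. The two connected complex curves
$$
\{(\zeta,S(\zeta))\},\qquad \{(\ol{S(\zeta)},\ol\zeta)\},\qquad \zeta\in U,\quad S(\zeta)\ne0,\infty,
$$
lie in $\{\cF=0\}$. Their closures share the uncountably many points $(\zeta,\ol\zeta)$ with $\zeta\in\partial U\setminus\{0\}$. Distinct irreducible components of an analytic curve meet in a discrete set, so both curves lie in one irreducible component $Z$ of $\{\cF=0\}\subset(\C^*)^2$. Remove from $Z$ its singular points, and the poles and critical points of $(z,\omega)\mapsto\Phi(z)$. What remains is a connected Riemann surface $Z'$, on which $\Phi(z)$ is everywhere a local coordinate. Put $t=\omega/z$ on $Z'$.

The first curve contains a non-empty open subset $V$ of $Z'$ on which $|t|>1$. Otherwise $|S(\zeta)|\le|\zeta|$ throughout $U$. Then $\ol\zeta-S(\zeta)$ would be harmonic in $U$ with zero boundary values, and $\ol\zeta$ would be holomorphic.

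On the second curve, as $\zeta$ runs through a small punctured neighborhood of $\zeta_0$, the coordinate $z=\ol{S(\zeta)}$ covers a punctured neighborhood of $0$, and $|t|>1$. By the Casorati--Weierstrass theorem we can choose there a point $x_0=(z_0,\omega_0)\in Z'$ such that $\Phi(z_0)=\Phi(y_0)$ for some $y_0$ with $|y_0|>L$ and $\Phi'(y_0)\ne0$. Let $y$ be the holomorphic germ at $x_0$ defined by
$$
\Phi(y)=\Phi(z),\qquad y(x_0)=y_0 .
$$
Since $|y_0|>L$ and $|t(x_0)y_0|>L$, the germ $\cF(y,ty)$ does not vanish at $x_0$.

Join $x_0$ to $V$ by a path in $Z'$. Iversen's theorem (see \cite{BE}) says that a regular germ of the inverse of a function meromorphic in the plane can be continued along some path which is arbitrarily close, uniformly, to a given one and has the same initial point. We apply it to $\Phi(1/u)$ and to the image of our path under $\Phi(z)$. A small perturbation of that image lifts to a path in $Z'$ from $x_0$ to $V$. Along this path $y$ continues analytically, with values in $\C^*\cup\{\infty\}$, and therefore so does $\cF(y,ty)$.

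On $V$ we have $t=\tau(z)$. By (\ref{fiber}), $\Phi(y)=\Phi(z)=\theta(t)$, and by (\ref{fiber}) again, $ty=S(y)$. Hence $\cF(y,ty)$ vanishes identically near the end of the path. It must then vanish at $x_0$ as well, and this contradiction finishes the proof.
\end{proof}

\section{Three term relation for arbitrary shades}

The hypotheses of Theorem \ref{complete} turn out to be governed by the sign of a single number, the trace of $[\cH,\cH^*]$. This leads to our main result.

\begin{theorem}\label{main}
Let $g$ be a shade function which is not the characteristic function of a quadrature domain, and whose exponential orthogonal polynomials satisfy the three term relation {\rm(\ref{three})}. Then $a_n,b_n,c_n$ converge to limits $a,b,c$ with $a\ne|c|$. Let $\cE$ be the open region bounded by the ellipse $\{au+b+c/u:|u|=1\}$.
\begin{enumerate}
\item[\rm(i)] If $a<|c|$, the polynomials are complete and $g=\chi_\cE$.
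\item[\rm(ii)] If $a>|c|$, they are not complete, and $g\in\{0,1\}$ almost everywhere outside $\cE$. The whole curve $\partial\cE$ lies in the essential support of $g$ and in that of $(1-g)\chi_\cE$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $D=BB^*$, $\kappa_0=m$, and $\kappa_n=|c_n|^2-a_n^2$ for $n\ge1$. By (\ref{block}), $\langle De_n,e_n\rangle=\kappa_n-\kappa_{n+1}$ for $n\ge0$, and for $n\ge1$
\begin{equation}\label{entries}
\begin{aligned}
\langle De_{n+1},e_{n-1}\rangle&=a_nc_{n+1}-a_{n+1}c_n,\\
\langle De_n,e_{n-1}\rangle&=a_n(b_n-b_{n-1})-c_n\ol{(b_n-b_{n-1})}.
\end{aligned}
\end{equation}
So the bounded sequence $\kappa_n$ decreases to a limit $\kappa$, and $\tr D=m-\kappa<\infty$. Thus $B$ is Hilbert--Schmidt, and $\cH$ and $X_1$ have trace class self-commutators. If $B_k$ is the upper right block of $X^k$, the diagonal blocks of $[X^k,X^{*l}]$ are $[\cH^k,\cH^{*l}]+B_kB_l^*$ and $[X_1^k,X_1^{*l}]-B_l^*B_k$. Taking traces and using (\ref{trace}), we get
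\begin{equation}\label{add}
g=g_\cH+g_{X_1}.
\end{equation}

We compute $g_\cH$ by the standard device of limit matrices. For $U=\cH^k$ and $V=\cH^{*l}$,
\begin{equation}\label{flux}
\tr[U,V]=\lim_{n\to\infty}\sum_{i<n\le j}(U_{ij}V_{ji}-V_{ij}U_{ji}).
\end{equation}
The sum involves only entries of $\cH$ at bounded distance from the index $n$. Take any sequence of indices $n\to\infty$ along which $(a_{n+j},b_{n+j},c_{n+j})$ converges for every $j\in{\mathbb Z}$, say to $(a_j',b_j',c_j')$. The trace (\ref{flux}) equals the corresponding sum over $i<0\le j$ for the two-sided limit matrix. For that matrix $|c_j'|^2-(a_j')^2=\kappa$, and the right sides of (\ref{entries}) vanish.

If $\kappa=0$, the limit matrix splits into blocks at the indices where $a_j'=|c_j'|=0$. Within a block $c_j'=u^2a_j'$ and $b_j'-b_{j-1}'\in u\R$, for a fixed unimodular $u$. After a diagonal unitary conjugation, the block is a scalar plus $u$ times a real symmetric matrix. The powers of the block and of its adjoint are then symmetric, and every term of the sum vanishes. Thus $g_\cH=0$.

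If $\kappa\ne0$, the same equations show that $a_j'=a$ and $b_j'=b$ are constant. So is $c_j'=c$, after a diagonal unitary conjugation in case $a=0$. The traces (\ref{flux}) are then those of the Toeplitz operator with symbol $au+b+c/u$. This operator arises from the backward shift, whose principal function is the characteristic function of the unit disk, by a real affine change of variables. Hence
\begin{equation}\label{gH}
g_\cH=({\rm sign}\,\kappa)\,\chi_\cE ,
\end{equation}
where $\cE$ is formed from these values $a,b,c$.

\medskip\noindent{\it The case $\kappa\ge0$.}
Here $|c_n|\ge a_n>0$ and $g_\cH\ge0$. For $z\in\Omega$, the component $r_1$ of $r(z)$ in $\Hp^\perp$ is an eigenvector of $X_1$ with eigenvalue $z$. Moreover $Br_1\ne0$, since otherwise $r_1$ would be an eigenvector of $X$ orthogonal to $\xi$. By Lemma \ref{eigen} and (\ref{add}), $g\ge g_{X_1}\ge1$ almost everywhere on $\Omega$.

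Theorem \ref{complete} now gives completeness. So $D=0$ and $\kappa_n=\kappa=m>0$. By (\ref{entries}) the sequences $a_n,b_n,c_n$ are constant, and by (\ref{gH}) $g=\chi_\cE$. We are in case (i).

\medskip\noindent{\it The case $\kappa<0$.}
Now $D\ne0$, so the system is not complete. Every limit triple has $a>|c|$, so that $u\mapsto au+b+c/u$ is the normalized exterior conformal map of $\cE$. By (\ref{gH}), $\cE$ does not depend on the chosen indices. Hence $a_n,b_n,c_n$ converge, and $\cH$ is a compact perturbation of the Toeplitz operator above. Its essential spectrum is $\partial\cE$, and $z-\cH$ has index $-1$ for $z\in\cE$. Its resolvent set $O$ is the exterior of $\cE$ minus a discrete set. Since $B$ is compact, $\partial\cE$ lies in the spectrum $\sigma$ of $X$.

For $z\in O$ the vector $x(z)=(z-\cH)^{-1}\xi$ solves $(z-X)x=\xi$. Let $z$ be a Lebesgue point of $g$. If $\|x(z)\|<1$, then $E(z,\ol z)>0$ by (\ref{clancey}), which forces $g(z)=0$. If $\|x(z)\|>1$, then $r(z)-x(z)$ is an eigenvector of $X$, and $g(z)=1$ by Lemma \ref{eigen}. The set $\{\|x\|=1\}$ is null, because $\|x\|^2$ is real analytic and non-constant on the connected set $O$. So $g\in\{0,1\}$ almost everywhere outside $\cE$.

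It remains to exclude that $g=1$ almost everywhere on the intersection $\cE'$ of $\cE$ with a disk centered on $\partial\cE$. Assume that this happens. Let $\mathcal D$ be the dense linear span of the vectors $X^{*j}X^k\xi$. The projection of such a vector onto $\Hp$ is $\cH^{*j}X^k\xi$, which lies in $\mathcal D$ by (\ref{three}). So $\mathcal D\cap\Hp^\perp$ is dense in $\Hp^\perp$. For $u=\sum u_{jk}X^{*j}X^k\xi$, with a chosen representation, put
$$
\alpha_u(z)=\langle r(z),u\rangle,\qquad \beta_u(z)=\sum\ol{u_{jk}}\,z^j\Gamma_k(z).
$$
These functions are continuous on $\C$, and $\db\alpha_u=g\beta_u$. On an open set where $g=1$ we have $\db^2\alpha_u=0$ and $|\alpha_u|\le\|u\|$. By interior estimates, $\beta_u(z)=\langle\gamma(z),u\rangle$ there, for a vector $\gamma(z)$. Since $\beta_\xi=1$ and $\beta_{X^*u}=z\beta_u$, this vector spans $\ker(z-X)$.

For $u,v\in\mathcal D\cap\Hp^\perp$ consider the function $\alpha_u\beta_v-\alpha_v\beta_u$. It vanishes off $\Omega$. On the open set $O\cap\Omega$ the vector $r(z)-x(z)$ is an eigenvector of $X$. Hence $g=1$ there, $r(z)-x(z)$ is a multiple of $\gamma(z)$, and the function vanishes again. By continuity it vanishes on $\partial\cE$. It is holomorphic in $\cE'$, and so it vanishes in $\cE'$.

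Thus for $z\in\cE'$ some non-trivial combination $y=\mu r(z)+\nu\gamma(z)$ lies in $\Hp$, and $(z-\cH)y=\mu\xi$. As $\xi$ is cyclic for $\cH$, the closed range of $z-\cH$ together with $\xi$ spans $\Hp$. Since the index is $-1$, the operator $z-\cH$ is injective and $\xi$ is not in its range. Hence $\mu=0$ and $y=0$, so that $\nu=0$ too, a contradiction.
\end{proof}

\begin{corollary}\label{solid}
Let $K$ be a compact set of positive area with connected complement. The exponential orthogonal polynomials of $\chi_K$ form an infinite system with a three term relation if and only if $K$ is, up to a null set, a non-circular solid ellipse.
\end{corollary}

\begin{proof}
In case (ii) we would have $\partial\cE\subset K$, hence $\cE\subset K$ and $(1-g)\chi_\cE=0$, which is impossible. A disk is a quadrature domain, so the ellipse in case (i) is not circular. The converse is known \cite{GP}, and it is also contained in Section \ref{confocal}.
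\end{proof}

At the other extreme, a shade which is nowhere black must fall under case (ii) and vanish outside $\cE$.

\begin{corollary}
If $g<1$ almost everywhere and the exponential orthogonal polynomials satisfy a three term relation, then the outer boundary of $\sigma$ is an ellipse, possibly a circle.
\end{corollary}

\section{Examples}

Two families of examples show that case (ii) of Theorem \ref{main} is large, and that the ellipse in it need not be the outer boundary.

\subsection{Confocal shades}\label{confocal}

Fix $q>0$, write $\zeta=\eta+q/\eta$ with $|\eta|>\sqrt q$, and let $g(\zeta)$ be any shade function depending only on $|\eta|$. Consider the Chebyshev polynomials
$$
U_k(\zeta)=\frac{\eta^{k+1}-(q/\eta)^{k+1}}{\eta-q/\eta},\qquad \zeta U_k=U_{k+1}+qU_{k-1}.
$$
Since $dA(\zeta)=|\eta-q/\eta|^2|\eta|^{-2}dA(\eta)$, they are orthogonal in $L^2(g\,dA)$, as is classical. For large $z=u+q/u$ we have $1/(z-\zeta)=\sum U_k(\zeta)u^{-k-1}$. With $w=v+q/v$, it follows that $\log E(z,\ol w)$ is a power series in $1/(u\ol v)$. Hence so is
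$$
1-E(z,\ol w)=\sum_{j,k\ge0}\frac{\langle U_j(X)\xi,U_k(X)\xi\rangle}{u^{j+1}\ol v^{k+1}} .
$$
Thus $P_k$ is a multiple of $U_k$, and (\ref{three}) holds. The system is infinite because $F=m/u$ is not rational. Unless $g$ is the characteristic function of a solid ellipse, we are in case (ii). The value $q=0$ corresponds to the rotationally invariant shades of \cite{GP-finite}.

\subsection{An oval with a circular hole}

For $\rho>1$ consider Neumann's oval $U=\{|z|^4<2\rho^2|z|^2+z^2+\ol z^2\}\cup\{0\}$, a quadrature domain with nodes $\pm1$. The exponential transform of a quadrature domain is the quotient of its defining polynomial by the squared modulus of its node polynomial \cite{GP}. Here this gives, for large $z$,
$$
E_U(z,\ol z)=\frac{(|z+1|^2-\rho^2)(|z-1|^2-\rho^2)-(\rho^2-1)^2}{|z^2-1|^2}.
$$
The numerator equals $|z|^4-2\rho^2|z|^2-z^2-\ol z^2$ and is negative on $|z+1|=\rho$. So the star-shaped domain $U$ contains the closure of the disk $\cE=\{|z+1|<\rho\}$. Let $g=\chi_U-\chi_\cE$, and put $p_0=1$ and $p_k=(z-1)(z+1)^{k-1}$ for $k\ge1$. Dividing $E_U$ by $1-\rho^2/|z+1|^2$, we find
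$$
1-E(z,\ol z)=\frac{\rho^2}{|p_1(z)|^2}+(\rho^2-1)^2\sum_{k\ge1}\frac{\rho^{2k-2}}{|p_{k+1}(z)|^2}.
$$
On the other hand $r(z)=\sum_k p_k(X)\xi/p_{k+1}(z)$ for large $z$. So the vectors $p_k(X)\xi$ are non-zero and mutually orthogonal, and (\ref{three}) holds with all $c_n=0$. The ellipse of Theorem \ref{main} is the boundary of the hole, while the outer boundary is a quartic.

\medskip
Two questions are not settled here. We do not have an explicit list of the shade functions in case (ii). Nor do we know whether, for bandwidth $d\ge2$, an infinite system attached to a compact set with connected complement must be complete.

\end{document}
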